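\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Terminal fake weighted projective spaces]{On the multiplicities of terminal fake weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M25; Secondary 14J45, 52B20.}
\keywords{fake weighted projective spaces, terminal singularities, toric Fano varieties, Sylvester sequence}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
We study the multiplicities of fake weighted projective spaces with terminal singularities. We show that the largest multiplicity in dimension $d$ is $(s_{d-1}-1)^2-3$ for every sufficiently large $d$, where $(s_i)$ is the Sylvester sequence. This answers a question of Averkov, Kasprzyk, Lehmann, and Nill in all but finitely many dimensions.
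\end{abstract}

\maketitle

\section{Introduction}

This paper determines how large the multiplicity of a terminal fake weighted projective space of high dimension can be.

We work over $\mathbb C$ and begin with two definitions.

\begin{defn}[Fake weighted projective spaces]
A {\em fake weighted projective space} is a complete $\mathbb Q$-factorial toric variety $X$ with Picard number one. Put $d=\dim X$. Let $v_1,\dots,v_{d+1}\in N\simeq\Z^d$ be the primitive generators of the rays of its fan, and let $N'$ be the sublattice that they generate. Then $X$ is the quotient of a weighted projective space by a group isomorphic to $N/N'$. The index
$$
\mult X:=[N:N']
$$
is the {\em multiplicity} of $X$. It equals the order of the fundamental group of the smooth locus of $X$ (cf.~\cite{buczynska}).
\end{defn}

\begin{defn}[Sylvester sequence]
We put $t_0=1$, $s_i=t_{i-1}+1$, and $t_i=s_1\cdots s_i$. Thus $(s_i)=(2,3,7,43,1807,\dots)$.
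\end{defn}

For $X$ with canonical singularities and $d\geq5$, Averkov, Kasprzyk, Lehmann, and Nill proved the sharp bound $\mult X\leq 3(s_{d-1}-1)^2$ (see \cite[Theorem 1.1]{akln}). They raised the following question.

\begin{ques}[{\cite[Section 2]{akln}}]\label{question}
What is the sharp upper bound for the multiplicity of a $d$-dimensional fake weighted projective space with terminal singularities?
\end{ques}

Kasprzyk's classifications give the answers $5$ for $d=3$ and $41$ for $d=4$ (see \cite{k1} and \cite{k3}). It is observed in \cite{akln} that both satisfy $\mult X\leq s_d-2$. For $d\geq5$, the canonical bound appears to be the best one in the literature. Our main result answers Question \ref{question} in all large dimensions.

\begin{thm}[Main theorem]\label{main}
For $d\geq5$, put $t=s_{d-1}-1$ and
$$
Y_d=\mathbb P\left(\frac{2t}{s_1},\dots,\frac{2t}{s_{d-2}},1,1,1\right).
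$$
\begin{enumerate}
\item For every $d\geq5$, some quotient of $Y_d$ is a terminal fake weighted projective space of multiplicity $t^2-3$.
\item There is an integer $d_0$ such that every terminal fake weighted projective space $X$ of dimension $d\geq d_0$ satisfies
$$
\mult X\leq t^2-3.
$$
Moreover, if $\mult X\geq t^2-t$, then $X$ is a quotient of $Y_d$.
\end{enumerate}
\end{thm}

Since $s_d-2=t^2+t-1$, the inequality $\mult X\leq s_d-2$ holds for large $d$. It is asymptotically sharp, but it is not attained. We do not compute $d_0$, and for $5\leq d<d_0$ we obtain only the lower bound (1).

Upper bounds for the multiplicity in terms of the weights go back to Kasprzyk \cite{k2}, and sharp bounds in terms of the Gorenstein index are due to B\"auerle \cite{bauerle}. The proof in \cite{akln} follows \cite{akn}. It optimizes a function of the weights subject to Averkov's product-sum inequalities \cite{averkov}. We also start from these inequalities, together with Pikhurko's volume bound \cite{pikhurko} and a quantitative form of an argument of Soundararajan \cite{sound}. These tools do not distinguish terminal from canonical singularities. The new step is to show that a large multiplicity forces the existence of anticanonical monomials $x_l^{s_l}x_{\kappa(l)}$ for $1\leq l\leq d-2$, where each $x_{\kappa(l)}$ is one of the three homogeneous coordinates of least weight. These monomials reduce Question \ref{question} to a problem on lattices in a plane, which we solve exactly.

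Two examples illustrate the statement.

\begin{ex}
For $d=5$, Theorem \ref{main} gives a terminal quotient of $\mathbb P(42,28,12,1,1,1)$ of multiplicity $1761$. The maximum for canonical singularities is $5292$.
\end{ex}

\begin{ex}
The maxima $5$ and $41$ in dimensions three and four are attained by quotients of $\mathbb P^3$ and $\mathbb P^4$. The corresponding values of $(s_{d-1}-1)^2-3$ are $1$ and $33$. Hence (2) needs a restriction on $d$.
\end{ex}

\section{Preliminaries}

This section translates the problem into the language of lattices and collects some elementary lemmas. The theorems of Minkowski and Mahler used below can be found in \cite{cassels}.

\begin{say}[Barycentric coordinates]\label{bary}
For the fan of a fake weighted projective space, see \cite{k2} or \cite[Section 2]{fi}. Let $u_1,\dots,u_{d+1}$ be the standard basis of $\R^{d+1}$. We write $\Sigma(y)=\sum y_j$ and $|y|=\sum|y_j|$. Inequalities between vectors are coordinatewise.

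The map $(v_j,1)\mapsto u_j$ identifies $N\oplus\Z$ with a lattice $\Gamma\supset\Z^{d+1}$ on which $\Sigma$ is integral. The point $(0,1)$ becomes a vector $\beta\in\Gamma$ with $\beta>0$ and $\Sigma(\beta)=1$. The variety $X$ is terminal if and only if the following holds.
\begin{itemize}
\item[(T)] The only points $y\in\Gamma$ with $y\geq0$ and $\Sigma(y)=1$ are $\beta$ and $u_1,\dots,u_{d+1}$.
\end{itemize}
Conversely, every such pair $(\Gamma,\beta)$ satisfying (T) comes from a terminal fake weighted projective space.

Let $h$ be the order of $\beta$ in $\Gamma/\Z^{d+1}$. The weights of $X$ are $\lambda_j=h\beta_j$. We put
$$
M=\mult X,\qquad V=[\Gamma:\Z^{d+1}]=hM.
$$
The dual lattice of $\Gamma$ is denoted by $\Gamma^*$. We order the coordinates so that $\beta_1\geq\dots\geq\beta_{d+1}$, and set
$$
\pi_j=\beta_1\cdots\beta_j,\qquad \sigma_j=\beta_{j+1}+\dots+\beta_{d+1}.
$$
\end{say}

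The next lemma is due to Averkov and Pikhurko. We include the proof because we will refine it.

\begin{lem}[cf.~\cite{averkov}, \cite{pikhurko}]\label{known}
Under {\em (T)}, we have $\pi_j\leq\sigma_j$ for $1\leq j\leq d$, and $V\pi_d\leq1$.
\end{lem}

\begin{proof}
For $c\in\Z^j$, put $k=\sum c_i$ and $z=k\beta-\sum_{i\leq j}c_iu_i$. The vectors $(z_1,\dots,z_j)$ form a lattice of covolume $\sigma_j$. Suppose that $|z_i|<\beta_i$ for $i\leq j$. We may take $k\geq0$. Then $\beta+z>0$, so $z=0$. Minkowski's theorem gives $\pi_j\leq\sigma_j$.

The lattice $\Gamma\cap\ker\Sigma$ has covolume $1/V$ in the first $d$ coordinates. If $z$ belongs to it and $|z_i|<\beta_i$ for $i\leq d$, then one of $\beta\pm z$ is positive, so $z=0$. Hence $\pi_d\leq1/V$.
\end{proof}

\begin{say}[Comparison with the Sylvester sequence]
The $s_l$ are pairwise coprime, and
$$
\sum_{l\leq j}\frac1{s_l}=1-\frac1{t_j},\qquad \frac{t_j}{s_l}\equiv-1\pmod{s_l}\quad(l\leq j).
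$$
We also have $2^{2^{j-1}}\leq t_j\leq2^{2^j}$ for $j\geq1$. We put
$$
D_j=\log(t_j\pi_j),\qquad E_j=\sigma_j-1/t_j.
$$
In particular, $D_0=E_0=0$.
\end{say}

\begin{lem}[cf.~\cite{sound}]\label{major}
Assume {\em (T)} and let $1\leq j\leq d$. Let $k<j$ be the largest index with $D_k\geq0$. Then
$$
E_j\geq E_k+\beta_j(D_k-D_j)+\sum_{k<i\leq j}\left(\sqrt{\beta_i}-\sqrt{1/s_i}\right)^2.
$$
Moreover, $E_j\geq0$ and $-D_j\leq E_j/\beta_j$.
\end{lem}

\begin{proof}
We have $E_j-E_k=\sum_{k<i\leq j}(1/s_i-\beta_i)$. Apply
$$
y-x\geq(\sqrt x-\sqrt y)^2-x\log(x/y)
$$
to each term, and note that
$$
-\sum_{k<i\leq j}\beta_i(D_i-D_{i-1})=\beta_j(D_k-D_j)+\sum_{k<i<j}(\beta_i-\beta_{i+1})(D_k-D_i).
$$
The last sum is nonnegative, which proves the inequality. By Lemma \ref{known}, $D_i\geq0$ implies $E_i\geq0$. The remaining assertions follow.
\end{proof}

We will produce elements of $\Gamma^*$ with the following standard fact.

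\begin{lem}\label{round}
Let $\Lambda$ be a lattice in a finite-dimensional normed space, and assume that every point is within distance $\rho$ of $\Lambda$. Let $\chi:\Lambda\to\R/\Z$ be a homomorphism. Suppose that $\chi(z)$ has a representative $\tilde\chi(z)\in[-\alpha,\alpha]$ whenever $|z|\leq3\rho$, where $\alpha<1/3$. Then $\chi$ is induced by a linear form of norm at most $\alpha/\rho$.
\end{lem}

\begin{proof}
Choose a map $r$ to $\Lambda$ with $|r(x)-x|\leq\rho$ and $r(x+z)=r(x)+z$ for $z\in\Lambda$. For $|x-x'|\leq\rho$, put $c(x,x')=\tilde\chi(r(x')-r(x))$. The sum of $c$ around a triangle of diameter at most $\rho$ is an integer of absolute value less than one, so it vanishes. By simple connectedness, $c(x,x')=f(x')-f(x)$ for some function $f$.

The difference $\ell(z)=f(x+z)-f(x)$ does not depend on $x$. It is additive in $z\in\Lambda$, lifts $\chi$, and satisfies $|\ell(z)|\leq\alpha(|z|/\rho+1)$. Applying this to the multiples of $z$ gives the bound.
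\end{proof}

\begin{say}[Eliminating coordinates]\label{elim}
Let $\Lambda_K$ be the projection of $\Gamma$ to the coordinates $j>K$. We still write $\beta$ for the image of $\beta$. A {\em system of level $K$} consists of forms $\mu_1,\dots,\mu_K\in\Gamma^*$ with
$$
\mu_l(y)=s_ly_l+\sum_{j>K}n_{lj}y_j,\qquad\mu_l(\beta)=1.
$$
The $n_{lj}$ are necessarily integers. Given a system, we put
$$
\ep_j=1-\sum_{l\leq K}\frac{n_{lj}}{s_l},\qquad e_j=t_K\ep_j,\qquad e(y)=\sum_{j>K}e_jy_j.
$$
Then
\begin{equation}\label{eq-e}
e=t_K\Sigma-\sum_{l\leq K}\frac{t_K}{s_l}\mu_l.
\end{equation}
Hence $e$ is integral on $\Lambda_K$ and $e(\beta)=1$.

Since the $s_l$ are pairwise coprime, the kernel of $\Gamma\to\Lambda_K$ is $\Z^K$. So $\Gamma/\Z^{d+1}\simeq\Lambda_K/\Z^{d+1-K}$, and $\Lambda_K$ has covolume $1/V$. By \eqref{eq-e}, we have $e\equiv\mu_l\pmod{s_l}$ on $\Gamma$. Therefore every $y\in\Lambda_K$ with $e(y)=1$ has a lift to $\Gamma$ on which $\mu_1=\dots=\mu_K=\Sigma=1$.
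\end{say}

\section{Proof of the main theorem}

Throughout this section, $m=d-2$, $t=t_m=s_{d-1}-1$, and $J=\{m+1,m+2,m+3\}$. We identify linear forms on $\R^J$ with their coefficient vectors. The construction comes first.

\begin{proof}[Proof of Theorem \ref{main} {\em (1)}]
Write $J=\{a,b,c\}$ and $\xi=(y_a,y_b,y_c)$. Put $h=2t+1$, $M=t^2-3$, and
\begin{gather*}
e=\left(\frac t2,\frac{2t}3,\frac{5t}6+1\right),\qquad p=(0,1,2t),\\
p'=(-3,2t-3,7),\qquad q=p'-\frac{e-p}3.
\end{gather*}
These are integral vectors with coordinate sum $h$. We have
$$
k:=e\times p=\left(\frac{4t^2}3-\frac{5t}6-1,\,-t^2,\,\frac t2\right),\qquad\det(e,p,q)=-hM.
$$
Let $\Lambda\subset\R^J$ be the lattice dual to $\Z e+\Z p+\Z q$. Put
$$
\mu_1=2y_1+y_a,\quad\mu_2=3y_2+y_b,\quad\mu_l=s_ly_l+y_c\quad(3\leq l\leq m).
$$
Let $\Gamma$ be the set of $y$ such that $\xi\in\Lambda$ and $\Sigma,\mu_1,\dots,\mu_m$ are integral at $y$. It contains $\Z^{d+1}$ and
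$$
\beta=h^{-1}(2t/s_1,\dots,2t/s_m,1,1,1).
$$
The $\mu_l$ form a system of level $m$ with associated form $e$. By \eqref{eq-e}, $\Lambda_m=\Lambda$. Thus $V=hM$, and it remains to check (T).

We first show that a nonzero class in $\Lambda/\Z^3$ with an integral coordinate $y_j$ has order three and satisfies $y_c\notin\Z$. Since $4t+1=(2t_{m-1}+1)^2$, we have $t\not\equiv5\pmod{11}$ and $t\not\equiv70\pmod{83}$. The first condition gives $\gcd(h,M)=1$. All three coordinates of $\beta\in\Lambda$ have order $h$, so the order of our class divides $M$. By Cramer's rule, it also divides $k_j$.

Clearly $\gcd(k_b,M)=\gcd(k_c,M)=3$. Modulo $M$, we have $6k_a\equiv18-5t$ and $(18-5t)(18+5t)\equiv3\cdot83$. The second condition on $t$ now shows that $\gcd(k_a,M)$ divides $3$. So the order is three. If $y_c\in\Z$, then $y_b\in\Z$ by the integrality of $p$. Then $y_a\in\Z$ too, because $q_a=-3-t/6$ is prime to $3$. This proves the assertion.

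Now let $y\in\Gamma$ satisfy $y\geq0$ and $\Sigma(y)=1$, and assume that $y$ is not a unit vector. If some $\mu_l(y)$ vanishes, then so does a coordinate of $\xi$. Hence $3y\in\Z^{d+1}$ and $y_c\notin\Z$. As $s_i\equiv1\pmod3$ for $i\geq3$, we get $y_i+y_c=1$ for $3\leq i\leq m$. This forces $m=3$ and $y_a=y_b=0$. Then $q(\xi)=23y_c\notin\Z$, which is impossible.

Therefore $\mu_l(y)\geq1$ for all $l$. Since $e(\xi)\geq0$, \eqref{eq-e} gives $\mu_l(y)=1$ for all $l$ and $e(\xi)=1$. It follows that $p(\xi)\in\{0,1,2\}$.

If $p(\xi)=0$, then $\xi=(2/t,0,0)$, which is not in $\Lambda$ by the assertion above. If $p(\xi)=2$, then $\xi$ lies on a segment at whose ends $p'$ takes the values
$$
\frac6t+\frac6{t^2}\qquad\text{and}\qquad\frac{2t^2/3+13t/3-1}{k_a}.
$$
Both lie in $(0,2/3)$ since $t\geq42$. So $q(\xi)=p'(\xi)+1/3$ is not an integer. Hence $p(\xi)=1$, and $h\xi\in(1,1,1)+\Z k/M$. Since $k_a>M$ and $-k_b>M$, we conclude that $y=\beta$.
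\end{proof}

\begin{say}[Conventions for the upper bound]
For the rest of the paper, $(\Gamma,\beta)$ satisfies (T), $d$ is sufficiently large, and
$$
M\geq t^2-t.
$$
Constants in $O(\cdot)$ are absolute. We write $O^*(x)$ for a quantity of absolute value at most $d^{O(1)}x$. Put $K_0=\lfloor\frac12\log_2d\rfloor$. Then
$$
t_{K_0-1}\geq2^{\sqrt d/8},\qquad t_{K_0+1}\leq2^{2\sqrt d}.
$$
In particular, $O^*(s_K/t_K)=o(1)$ uniformly for $K\geq K_0$.

Consider a system of level $K$ with $K_0\leq K\leq m$. We call it {\em moderate} if $n_{lj}=O^*(s_l)$ and $\beta_l<1/s_l$ for $l\leq K$. We call it {\em standard} if $\lambda_j=1$ for $j\in J$ and
$$
\mu_l=s_ly_l+y_{\kappa(l)},
$$
where $\kappa(l)\in J$ and $\kappa(l)\neq\kappa(1)$ for $l\geq2$. A standard system is moderate and has $1/2\leq\ep_j\leq1$ for all $j>K$.

We will construct standard systems by induction on the level. Being standard is an exact condition, so the implied constants do not grow in the induction.
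\end{say}

\begin{lem}\label{size}
The following estimates hold.
\begin{enumerate}
\item $t_j\sigma_j=O(1)$ and $1-O(1/s_j)\leq t_j\pi_j=O(1)$ for $5\leq j\leq m$.
\item $|\beta_j-1/s_j|\leq2^{-cd}$ for $j\leq m/2$, where $c>0$ is absolute.
\item $V\pi_d\geq1/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $G_j=\log(t_j\sigma_j)$ and $Q_j=D_j+G_j$. We know that $G_j\geq\max(D_j,0)$ and $-D_j\leq\sigma_j/\beta_j$. Since $h\beta_d\geq1$ and $\beta_{m+1}\geq\sigma_m/3$,
\begin{equation}\label{eq-V}
1\geq V\pi_d\geq M\pi_m\sigma_m/3.
\end{equation}
We show by descending induction that, for $5\leq j\leq m$,
$$
Q_j\leq1.2\,(3/5)^{m-j},\qquad-D_j\leq3.
$$
This holds for $j=m$ by \eqref{eq-V}. If it holds for $j$, then $G_j\leq4.2$ and $t_j\sigma_j\leq67$. Since $\sigma_{j-1}\geq1/t_{j-1}$, we get $t_j\beta_j\geq s_j-67$. Thus $\sigma_j\leq\beta_j$, which gives $-D_{j-1}\leq2$.

Put $\pi=\pi_{j-1}\leq1/2$. By Lemma \ref{known}, $\pi/(1+\pi)\leq\sigma_j/\sigma_{j-1}\leq1/2$. Hence $\pi_j\sigma_j\geq(\pi\sigma_{j-1})^2/(1+\pi)^2$, and
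$$
Q_j\geq2Q_{j-1}-2\log\frac{1+\pi}{1+1/t_{j-1}}\geq2Q_{j-1}-\frac23\max(D_{j-1},0).
$$
As $2D_{j-1}\leq Q_{j-1}$, we have $Q_j\geq\frac53Q_{j-1}$ whenever $Q_{j-1}>0$. This completes the induction.

Now $-D_j\leq E_j/\beta_j\leq16G_j/(s_j-67)$. This gives (1), and (3) follows from \eqref{eq-V}. It also gives $|D_j|\leq G_j\leq2(3/5)^{m-j}$. Since $\beta_j-1/s_j=E_{j-1}-E_j$, we obtain (2) for $j\geq6$.

Finally, apply Lemma \ref{major} with $j=5$, noting that $\beta_5\geq1/t_5$. It shows that $E_k$, $D_k$, and $\beta_i-1/s_i$ for $k<i\leq5$ are exponentially small in $d$. Repeating this with $k$ in place of $j$ proves (2).
\end{proof}

For a system of level $K$ and $K\leq j\leq m$, we put
$$
P_j=\prod_{K<i\leq j}s_i\beta_i.
$$
If the system is moderate, Lemma \ref{size} gives $1-O(1/t_K)\leq P_j=O(1)$.

\begin{lem}\label{moderate}
Take a moderate system of level $K$ and put $\tau=t_K$.
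\begin{enumerate}
\item If $y\in\Lambda_K$, $y\geq0$, $e(y)=1$, and $|y|\leq\tau^{-3/4}$, then $y=\beta$.
\item $t_j\sum_{i>j}\ep_i\beta_i\geq(1-O^*(1/\tau))P_j$ for $K\leq j\leq m$.
\item Let $1/\tau\leq\omega\leq\tau^{-1/4}$, and assume $\ep_j\leq1+\omega$ for $K<j\leq m$. For these $j$, we have $\ep_j>0$ and
$$
P_m\geq(1-O^*(\omega))\max(P_j,1/\ep_j).
$$
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the lift of $y$ given in \ref{elim} has $s_ly_l=1-O^*(\tau^{-1/4})>0$ for $l\leq K$. So (T) applies.

For $j=K$, (2) follows from $e(\beta)=1$. Let $j>K$. Since $\ep_i=O^*(1)$ and $\sigma_{K+1}=O(\tau^{-2})$, we have
\begin{equation}\label{eq-lead}
e_{K+1}\beta_{K+1}=1+O^*(1/\tau),\qquad0<1/\ep_{K+1}=O(1).
\end{equation}
For integers $c_{K+1},\dots,c_j$, put $k=\sum e_ic_i$ and $z=k\beta-\sum c_iu_i$. Then $z\in\Lambda_K\cap\ker e$. The linear forms $k,z_{K+2},\dots,z_j$ in the $c_i$ have determinant $\pm e_{K+1}$. By Minkowski's theorem on linear forms, there is $c\neq0$ with $|z_i|<\beta_i$ for $K+2\leq i\leq j$ and
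$$
0\leq k\leq k_0:=\frac{e_{K+1}}{\beta_{K+2}\cdots\beta_j}=(1+O^*(1/\tau))\frac{t_j}{\tau P_j}.
$$
Here $k\neq0$, since otherwise $c=0$. The point $y=\beta+z$ differs from $\beta$. It has $y_i>0$ for $i\geq K+2$, and $|y|=O^*(1/\tau)$. By (1), $y_{K+1}<0$. Therefore
$$
\frac1\tau<\sum_{i\geq K+2}\ep_iy_i=O^*(\tau^{-2})+(k+1)\sum_{i>j}\ep_i\beta_i.
$$
As $1/k_0=O(1/\tau)$, this proves (2).

By (2) for $j-1$, we have $t_{j-1}\ep_j\beta_j\geq(1-O^*(1/\tau))P_{j-1}$. So $\ep_j>0$ and
$$
\ep_jP_j\geq(1-O^*(1/\tau))P_{j-1}^2.
$$
Hence there is a positive $\omega_1=O^*(\omega)$ such that
$$
\log P_j\geq\max(0,\,2\log P_{j-1},\,-\log\ep_j)-\omega_1
$$
for $K<j\leq m$. Once $\log P_j$ exceeds $\omega_1$, the sequence increases. Thus $\log P_m\geq\log P_j-2\omega_1$, and (3) follows.
\end{proof}

The next proposition shows that nonnegative systems are rigid.

\begin{prop}\label{rigid}
Take a moderate system of level $K$ with all $n_{lj}\geq0$. If $K=m$, assume also that $\ep_j\geq1/10$ for $j\in J$. Then the system is standard. Moreover, with $\tau=t_K$,
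$$
h=2t(1+O^*(1/\tau)),\qquad P_j=1+O^*(1/\tau)\quad(K\leq j\leq m).
$$
\end{prop}

\begin{proof}
Put $\bar\ep_j=\max(\ep_j,1/10)$ for $j\in J$. We first prove that, for every labeling $J=\{a,b,c\}$,
\begin{equation}\label{eq-vol}
M\leq\frac{\bar\ep_aht}{P_m\lambda_b\lambda_c}.
\end{equation}
If $\ep_a<1/10$, replace the coordinate $z_{K+1}$ by
$$
\tilde z_{K+1}=z_{K+1}-\frac{\bar\ep_a-\ep_a}{\ep_{K+1}}z_a.
$$
In all other cases put $\tilde z_j=z_j$. In the coordinates $\tilde z_j$ with $j\neq a$, the lattice $\Lambda_K\cap\ker e$ has covolume $\tau\bar\ep_a/V$. Suppose that a point of this lattice satisfies $|\tilde z_j|<\beta_j$ for $j\neq a$. We may take $z_a\geq0$. Then $\beta+z>0$ and $|z|=O^*(1/\tau)$, by \eqref{eq-lead}. So $z=0$ by Lemma \ref{moderate} (1), and Minkowski's theorem gives \eqref{eq-vol}.

Lemma \ref{moderate} (2) for $j=m$ gives
\begin{equation}\label{eq-h}
\frac ht\leq\frac{1+O^*(1/\tau)}{P_m}\sum_{j\in J}\bar\ep_j\lambda_j.
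\end{equation}
Let $b_1\geq b_2\geq b_3$ be the three numbers $\bar\ep_j\lambda_j$. By \eqref{eq-vol} and \eqref{eq-h},
\begin{equation}\label{eq-theta}
\Theta:=\frac{b_3(b_1+b_2+b_3)}{\prod_J\lambda_j}\geq(1-O^*(1/\tau))P_m^2.
\end{equation}
The number $\Theta$ is nondecreasing in each $\bar\ep_j$, and
$$
\Theta\leq\left(\frac2{b_1}+\frac1{b_2}\right)\prod_J\bar\ep_j.
$$
Suppose that $(\bar\ep_j)_{j\in J}$ is bounded, in some order, by $(1,1,1)$, $(\frac12,1,1)$, or $(\frac16,1,1)$. Then $\Theta$ is at most $3$, $\frac32$, or $\frac12$, respectively. If it is bounded by $(\frac12,\frac23,1)$ and some $\lambda_j$ with $j\in J$ exceeds one, then $\Theta\leq\frac89$. Indeed, the weights $(2,1,1)$ give $\frac89$, and the displayed bound is at most $\frac56$ for the other weights.

Every row of $(n_{lj})$ is nonzero because $\beta_l<1/s_l$. Call $l$ {\em bad} if $n_{lj}>0$ for some $j\leq m$. For bad $l$, Lemma \ref{moderate} (3) gives
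$$
P_m\geq(1-O^*(1/\tau))(1-1/s_l)^{-1}.
$$
By \eqref{eq-theta} and $\Theta\leq3$, the index $1$ is not bad. Hence $\Theta\leq\frac32$, so $2$ is not bad either. The bounds on $\Theta$ now force $\lambda_j=1$ for $j\in J$. Then \eqref{eq-theta} shows that $\bar\ep_j=\ep_j$, and
$$
\Theta=\min_J\ep_j\cdot\sum_J\ep_j,\qquad\min_J\ep_j\leq\frac12.
$$
If $l$ is the least bad index, then $\sum_J\ep_j\leq2+1/t_{l-1}$, so $\Theta\leq(1-1/s_l)^{-1}$. This contradicts \eqref{eq-theta}, since $s_l\leq2\sqrt\tau$. Thus no index is bad.

By \eqref{eq-theta} again,
$$
\sum_J\ep_j\geq2-O^*(1/\tau),\qquad\min_J\ep_j\geq\frac12-O^*(1/\tau).
$$
The first inequality shows that every row of $(n_{lj})$ has sum one. The second shows that the column used by the first row is used by no other row. So the system is standard. The estimates follow from \eqref{eq-vol}, \eqref{eq-h}, and Lemma \ref{moderate} (3).
\end{proof}

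We turn to the existence of the forms $\mu_l$.

\begin{lem}\label{exist}
Assume one of the following.
\begin{itemize}
\item[(i)] $K=0$ and $K'=K_0+1$.
\item[(ii)] There is a standard system of level $K<m$, and $K'=K+1$.
\end{itemize}
Put $\tau=t_K$, $\tau'=t_{K'}$, $S=\tau'/\tau$, $I=\{K+1,\dots,K'\}$, and $T=\{K'+1,\dots,d+1\}$. Let $\eta>0$ satisfy $\eta=O^*(1/S)$ and
$$
2S\,|1-s_l\beta_l|\leq\eta\qquad(l\in I).
$$
Then every point of $\R^T$ is within distance $O^*(1/\tau')$ of $\Lambda_{K'}$. For $l\in I$, we have $\beta_l<1/s_l$, and there is a form $\mu_l=s_ly_l+\sum_{j\in T}n_{lj}y_j$ in $\Gamma^*$ with
$$
\mu_l(\beta)=1,\qquad n_{lj}=O^*(s_l),\qquad n_{lj}\geq-O^*(s_l\eta+s_l^2/\tau').
$$
\end{lem}

\begin{proof}
We work in $\Lambda_K$, with $e=\Sigma$ in case (i). We have $e_l=\tau$ for $l\in I$ and $\tau/2\leq e_j\leq\tau$ for $j\in T$. By (T) or Lemma \ref{moderate} (1), the following holds.
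\begin{itemize}
\item[(T$'$)] The only point $y\in\Lambda_K$ with $y\geq0$ and $e(y)=1$ is $\beta$, apart from the unit vectors in case (i).
\end{itemize}
Let $y'$ denote the component of $y$ in $\R^T$. Since $\sum_I\tau'/s_l=S-1$, we have $\gamma:=e(\beta')=(1+o(1))/S$.

\medskip\noindent{\em Step 1: reduction.}
For $l,i\in I$, put $c_{li}=\tau'/(s_ls_i)+\delta_{li}/s_l$, where $\delta_{li}$ is Kronecker's symbol. The matrix $(c_{li})$ is integral, with determinant $S^{-1}(1+\sum_I\tau'/s_l)=1$. The vectors
$$
w_l=\frac{\tau'}{s_l}\beta-\sum_{i\in I}c_{li}u_i
$$
lie in $\Lambda_K\cap\ker e$, and for $i\in I$ we have
\begin{equation}\label{eq-w}
s_i(w_l)_i=-\delta_{li}-\frac{\tau'}{s_l}(1-s_i\beta_i).
\end{equation}
If $\beta_l\geq1/s_l$, then $\beta+w_l$ contradicts (T$'$). So $\beta_l<1/s_l$.

Let $W$ be the group generated by the $w_l$. Call $y$ {\em reduced} if $e(y)=1$ and $0<s_ly_l\leq1+2\eta$ for $l\in I$. For fixed $i$, the error terms in \eqref{eq-w} have total absolute value at most $\eta/2$. So every $y$ with $e(y)=1$ is congruent to a reduced point modulo $W$. For reduced $y$, the identity
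$$
e(y')=\frac1S+\sum_{l\in I}\frac\tau{s_l}(1-s_ly_l)
$$
gives
\begin{equation}\label{eq-red}
e(y')\geq-2\eta,\qquad-2\eta\leq1-s_ly_l\leq\frac{s_l}\tau\,(e(y')+2\eta).
\end{equation}

\medskip\noindent{\em Step 2: density.}
Put $H=\R^T\cap\ker e$. On $H$ we use the coordinates $j\in T\setminus\{d+1\}$ and the norm $\max_{j\neq d+1}|z_j|/\beta_j$. For $z\in\ker e$, write $z'=x\beta'+z''$ with $x\in\R$ and $z''\in H$. The map $z\mapsto z''$ induces a homomorphism
$$
\varphi:(\Lambda_K\cap\ker e)/W\longrightarrow H
$$
with finite kernel, whose image is a lattice. We claim that at most $O^*(1)$ classes are mapped into any ball of diameter $1-1/d$.

Among these classes, choose one with $z''_{d+1}$ minimal and subtract it from the others. Represent each nonzero difference by a vector $z$ such that $\beta+z$ is reduced. If $x\geq0$, then $\beta+z>0$, contrary to (T$'$). So $x<0$. By \eqref{eq-red}, we get $x=O^*(1)$ and $s_lz_l=O^*(s_l/\tau')=o(1)$ for $l\in I$.

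Suppose that two of these vectors have values of $x$ differing by less than $1/d$. Their difference $v$ satisfies $|v_j|<\beta_j$ for $K<j\leq d$. One of $\beta\pm v$ is then positive, so $v=0$. This proves the claim.

The vectors $\beta$ and $w_l$, together with the coordinate basis of $H$, have determinant $\pm\gamma/e_{d+1}$. So there are $V\gamma/e_{d+1}$ classes per unit volume of $H$. The average number of classes mapped into a ball as above is
$$
\frac{V\gamma}{e_{d+1}}\left(1-\frac1d\right)^{|T|-1}\frac{\pi_d}{\pi_{K'}}.
$$
By Lemma \ref{size}, this is bounded below by a positive constant. By the claim, each ball covers a fraction at least $d^{-O(1)}$ of the torus $H/\operatorname{Im}\varphi$. A torus of diameter $R$ contains $\lfloor R\rfloor$ disjoint balls of this size, so our torus has diameter $O^*(1)$.

The vector $\beta'$ and the vectors in the unit ball of $H$ satisfy $|z|=O(1/\tau')$. Hence every point of $\R^T$ is within distance $\rho=O^*(1/\tau')$ of $\Lambda_{K'}$. We may take $\rho\geq1/\tau'$. By first adding $\rho$ to each coordinate, we can also approximate any point from above, with error $O^*(1/\tau')$.

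\medskip\noindent{\em Step 3: the forms.}
Let $z\in\Lambda_K$ satisfy $z'\geq0$ and $|z'|\leq1/\tau$. By Step 1, there is a reduced point $y\in z+x\beta+\Z^I$ with $x\in\Z$. If $x\geq0$, then $y=\beta$ by (T$'$). So $e(y')\leq e(z')+\gamma$ whatever the sign of $x$. In particular, $x=O(S)$, and $s_ly_l\equiv s_lz_l+O(\eta)$ modulo $\Z$. By \eqref{eq-red},
\begin{equation}\label{eq-phase}
-s_lz_l\in\bigl[-O(\eta),\ s_l|z'|+O^*(s_l/\tau')\bigr]+\Z.
\end{equation}

By Step 2, any $z\in\Lambda_K$ with $|z'|\leq3\rho$ is a difference of two lattice vectors whose $T$-components are nonnegative and of size $O^*(1/\tau')$. So $s_lz_l$ is within $O^*(s_l/\tau')=o(1)$ of an integer. If $z'=0$, this applies to all multiples of $z$, so $s_lz_l\in\Z$. Thus $-s_lz_l$ defines a homomorphism $\Lambda_{K'}\to\R/\Z$.

By Lemma \ref{round}, this homomorphism lifts to a form $n_l(z')=\sum_Tn_{lj}z_j$ with $n_{lj}=O^*(s_l)$. This defines $\mu_l\in\Gamma^*$. The integer $\mu_l(\beta)$ is $1+o(1)$, so it equals $1$.

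Finally, fix $j\in T$ and put $r=1/(d^As_l)$, where $A$ is a large constant. Choose $z\in\Lambda_K$ with $z'\geq0$ and $|z'-ru_j|=O^*(1/\tau')$. Both $n_l(z')$ and the interval in \eqref{eq-phase} lie in $(-1/4,1/4)$. Hence $n_l(z')\geq-O(\eta)$. So $rn_{lj}\geq-O^*(\eta+s_l/\tau')$, as required.
\end{proof}

\begin{prop}\label{structure}
There is a standard system of level $m$.
\end{prop}

\begin{proof}
By Lemma \ref{size} (2), Lemma \ref{exist} applies in case (i) with $\eta=t_{K_0+1}^{-2}$. For $l\leq K_0$, it gives $n_{lj}\geq-o(1)$, so $n_{lj}\geq0$. We discard $\mu_{K_0+1}$. By Proposition \ref{rigid}, the other forms make up a standard system of level $K_0$.

Suppose that we have a standard system of level $K<m$. Put $i=K+1$, $s=s_i$, $\tau=t_K$, and $\tau'=t_i$. The estimates in Proposition \ref{rigid} give
$$
\frac1\tau-\beta_i=\sum_{j>i}\ep_j\beta_j=\frac{1+O^*(1/\tau)}{\tau'}.
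$$
Here we use $s_{i+1}\beta_{i+1}=P_{i+1}/P_i$ if $i<m$, and the estimate for $h$ if $i=m$. Thus $1-s\beta_i=O^*(1/\tau')$, and Lemma \ref{exist} applies with $\eta=O^*(1/s)$. It extends our system to a moderate system of level $i$ with $n_{ij}\geq-O^*(1)$. We write $e'$, $\ep'_j$, and $P'_j$ for its data.

We have $\ep'_j=1-n_{ij}/s$ for $i<j\leq m$. By Lemma \ref{moderate} (2) and the estimate for $h$,
$$
2+\frac1\tau-\frac1s\sum_{j\in J}n_{ij}=\sum_{j\in J}\ep'_j\geq2(1-O^*(1/s))P'_m.
$$
Together with Lemma \ref{moderate} (3), this shows that $n_{ij}=O^*(1)$ for all $j$. In particular, $1/3\leq\ep'_j\leq2$.

Suppose that $n_{ij}\leq-1$ for some $j$, and put $r=s/e'_j\geq1/(2\tau)$. Every point of the hyperplane $e'=s$ is within $O^*(1/\tau')$ of a point of $\Lambda_i$ on this hyperplane. Indeed, we may approximate it by Lemma \ref{exist} and then correct the value of $e'$ by a multiple of $\beta$. Hence there is $y'\in\Lambda_i$ with
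$$
y'\geq0,\qquad e'(y')=s,\qquad|y'-ru_j|=O^*(1/\tau').
$$
Since $e'=se-\tau\mu_i$, it has a lift $y\in\Lambda_K$ with $\mu_i(y)=0$ and $e(y)=1$. Then $sy_i\geq r-O^*(1/\tau')>0$, which contradicts (T$'$). So all $n_{ij}$ are nonnegative, and the new system is standard by Proposition \ref{rigid}.
\end{proof}

Only a two-dimensional problem is left.

\begin{proof}[Proof of Theorem \ref{main} {\em (2)}]
Take a standard system of level $m$. The equations $e(\beta)=\mu_l(\beta)=1$ give $h=2t+1$ and $\lambda_l=2t/s_l$. So $X$ is a quotient of $Y_d$.

It remains to exclude $M\geq t^2-2$. Suppose that this occurs for a sequence of dimensions tending to infinity. Limits below are taken along this sequence, and we pass to subsequences freely.

Write $J=\{a,b,c\}$ with $a=\kappa(1)$ and $b=\kappa(2)$. Then
$$
e=\left(\frac t2,\ \frac t2+1+g,\ t-g\right),\qquad g=\sum_{\kappa(l)=c}\frac t{s_l}\leq\frac t6-1.
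$$
Either $g=0$ or $g\geq2$. We may assume that $e_b/e_a\to B\in[1,4/3]$. Then $e_c/e_a\to C=3-B$.

Consider the affine lattice $\mathcal A=\{x\in h\Lambda_m\mid e(x)=h\}$. Its only nonnegative point is $\mathbf 1=(1,1,1)$. Its bounded points satisfy
$$
x_a=4-Bx_b-Cx_c+o(1).
$$
In the coordinates $(x_b,x_c)$, the lattice $L=\mathcal A-\mathbf 1$ has no nonzero point in $(-1,1)^2$. Its covolume is $he_a/M=(t^2+t/2)/M$, which therefore tends to $1$. By Mahler's theorem, we may assume that $L$ converges to a lattice $L_\infty$. The translates of the unit square by $L_\infty$ tile the plane. So $L_\infty$ contains $(1,0)$ or $(0,1)$.

If $(1,0)\in L_\infty$, choose primitive forms on $L$ converging to the coordinate $x_c$. They define $p\in\Lambda_m^*\subset\Z^3$ with $p_a+p_b+p_c=h$ and $p/h\to(0,0,1)$, such that $e,p$ are part of a basis of $\Lambda_m^*$. The points of $\mathcal A$ on the line $p=0$ have $x_b$-coordinates spaced by $1+o(1)$. If such a point has $x_a,x_b\geq0$, then $x_c<0$, and so
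\begin{equation}\label{eq-p}
p_ax_a+p_bx_b>0.
\end{equation}
Put $k=e\times p$. The points $\mathbf 1\pm k/M$ lie in $\mathcal A$, and $k/M\to(B,-1,0)$. Hence $M<k_a$ and $M<-k_b$. The latter inequality reads
\begin{equation}\label{eq-nu}
M<he_a-\nu,\qquad\nu:=\frac t2(p_b+3p_a)-gp_a.
\end{equation}
In particular, $\nu\leq t/2+1$.

\begin{claim}\label{c1}
If $(1,0)\in L_\infty$, then $g>0$ and $p_a=-r$ for some $r\geq1$. Moreover, $2.6\,r\leq p_b\leq3r$ and $\nu\leq gr$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c1}]
If $p_a\geq1$, then $p_b\leq-1.6\,p_a$ by \eqref{eq-nu}. A point on $p=0$ with $1.8\leq x_b\leq2.9$ then contradicts \eqref{eq-p}.

If $p_a=0$, then \eqref{eq-p} and \eqref{eq-nu} give $p=(0,1,2t)$ and $M<t^2$. Since $p\equiv e\pmod3$, the index $[\Z^3:\Lambda_m^*]=hM$ is divisible by $3$. So $3$ divides $M$, and $M\leq t^2-3$, contrary to our assumption.

Thus $p_a=-r<0$. Apply \eqref{eq-p} to a point with $0\leq x_b\leq1+o(1)$. We get $p_b\geq(4-B-o(1))r\geq2.6\,r$. If $g=0$, then
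$$
k_a=\left(\frac t2+1\right)(h+r-p_b)-tp_b\leq\left(\frac t2+1\right)(2t-1)-3t<M,
$$
which is impossible. So $g\geq2$. Now $\nu\leq t/2+1$ gives $p_b\leq3r$, and hence $\nu\leq gr$.
\end{proof}

Similarly, if $(0,1)\in L_\infty$, we obtain $p'\in\Lambda_m^*$ with coordinate sum $h$ and $p'/h\to(0,1,0)$. A point of $\mathcal A$ on $p'=0$ with $x_a,x_c\geq0$ satisfies
\begin{equation}\label{eq-pp}
p'_ax_a+p'_cx_c>0.
\end{equation}
The analogue of \eqref{eq-nu} is
\begin{equation}\label{eq-nup}
M<he_a-\nu',\qquad\nu':=\frac t2(p'_c+2p'_a)+(g+1)p'_a.
\end{equation}

\begin{claim}\label{c2}
Suppose that $(0,1)\in L_\infty$ and $g>0$. Then either $p'_a<0$ and $p'_c\leq4|p'_a|$, or $p'_a>0$ and $p'_c\leq-2p'_a$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c2}]
If $p'_a=0$, then $p'=(0,2t,1)$ and $M<t^2$ as before. Choose $l$ with $\kappa(l)=c$. Then $p'\equiv e\pmod{s_l}$, so $s_l$ divides $M$. This gives $M\leq t^2-7$, a contradiction. The inequalities follow from $\nu'\leq t/2+1$.
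\end{proof}

There are three cases.

\medskip\noindent{\em Case 1: $(1,0)\in L_\infty\neq\Z^2$.}
For some $0<\theta<1$, there are points of $\mathcal A$ on $p=0$ with $(x_b,x_c)\to(\theta,0)$. By \eqref{eq-p} and Claim \ref{c1}, $3\theta\geq4-B\theta$. Hence
$$
0<1-\theta\leq\frac{B-1}{B+3}.
$$
There are also points of $\mathcal A$ with $(x_b,x_c)\to(1-\theta,2)$. For them, $x_a\to2(B-1)-B(1-\theta)>0$. These points are positive, a contradiction.

\medskip\noindent{\em Case 2: $(0,1)\in L_\infty\neq\Z^2$.}
For some $0<\theta<1$, there are points of $\mathcal A$ with $(x_b,x_c)$ tending to $(0,\theta)$, $(0,\theta+2)$, and $(2,1-\theta)$. The last ones have $x_a<0$, so $C\theta\leq B-1$. Thus $B>1$, $g>0$, and $\theta\leq1/5$.

The first two sequences lie on $p'=0$. Their coordinates $x_a$ tend to limits in $[11/3,4]$ and $(0,2/3]$, respectively. By Claim \ref{c2}, the first sequence violates \eqref{eq-pp} if $p'_a<0$, and the second does if $p'_a>0$.

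\medskip\noindent{\em Case 3: $L_\infty=\Z^2$.}
Now both claims apply, and $e,p,p'$ is a basis of $\Lambda_m^*$. The point of $\mathcal A$ with $p=p'=0$ tends to $(4,0,0)$. It satisfies $p_cx_c=rx_a-p_bx_b>0$, so \eqref{eq-pp} applies to it. By Claim \ref{c2}, we get $r':=p'_a>0$ and $p'_c\leq-2r'$. Hence $\nu'\leq(g+1)r'$.

Expanding $hM=|\det(e,p,p')|$, we obtain
$$
M=he_a-\nu-\nu'+Q,\qquad Q=r'(p_b-r)+r|p'_c|\geq3.6\,rr'.
$$
By \eqref{eq-nu} and \eqref{eq-nup}, both $\nu$ and $\nu'$ exceed $Q$. Therefore
$$
r<\frac{g+1}{3.6},\qquad r'<\frac g{3.6},\qquad|p'_c|<\frac73r',
$$
where the last inequality comes from $\nu'>0$.

Let $x\in\mathcal A$ be the point with $p(x)=2h$ and $p'(x)=0$. It tends to $(2B-2,0,2)$. So $x_c>0$ and $p'_bx_b=|p'_c|x_c-r'x_a>0$. Eliminating $x_b$ from $p(x)=2e(x)$, we get
$$
\bigl(p'_b(t+r)-r'(2e_b-p_b)\bigr)x_a=\bigl(p'_b(p_c-2e_c)-|p'_c|(2e_b-p_b)\bigr)x_c.
$$
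We have $p'_b\geq h$, $0<2e_b-p_b\leq2h/3$, and $p_c-2e_c\geq2g+1-2r>0$. So the coefficient of $x_a$ is positive, and the coefficient of $x_c$ is at least
$$
h\left(2g+1-2r-\frac{14}9r'\right)>0.
$$
Thus $x_a>0$, and $x$ is a second positive point of $\mathcal A$, a contradiction.

All three cases are impossible. Hence $M\leq t^2-3$ for every sufficiently large $d$.
\end{proof}

\end{document}
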